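\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}

\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A Short Proof of Global Existence for Spherically Symmetric Compressible Navier-Stokes Flows with Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of X. Liu's theorem on global strong and classical spherically symmetric solutions to the compressible Navier-Stokes equations with constant viscosities and a stress-free boundary. The density may reach vacuum continuously or by a jump. When the inertial force is prescribed, the motion solves an ordinary differential equation. When the motion is prescribed, the acceleration solves a linear parabolic equation. Composing the two gives the solution as a fixed point on any time interval, and only one energy estimate has to be uniform in time. No local theory, continuation argument or approximation of the data is needed. The proof also gives uniqueness and decay. It identifies the compatibility condition, left tacit in the original statement, which is necessary and sufficient for the higher regularity to hold up to the initial time.
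\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description and Background}

Consider a ball of viscous gas of radius $R(t)$ in $\mathbb R^3$, surrounded by vacuum and moving radially. Its density $\rho$ and radial velocity $u$ obey
\begin{equation}\label{Euler}
\begin{cases}
(r^2\rho)_t+(r^2\rho u)_r=0, & 0<r<R(t),\\[2pt]
\rho(u_t+uu_r)+P_r=(2\mu+\lambda)\Bigl(u_r+\dfrac{2u}{r}\Bigr)_r, & 0<r<R(t),
\end{cases}
\end{equation}
where $P=\rho^\gamma$. The exponent $\gamma>1$ and the viscosities $\mu,\lambda>0$ are fixed constants. The centre stays at rest, and the surface moves with the gas and carries no stress:
\begin{equation}\label{EulerBC}
u(0,t)=0,\qquad R'=u\ \text{ and }\ P=(2\mu+\lambda)u_r+2\lambda\frac ur\ \text{ at } r=R(t).
\end{equation}
At $t=0$ we prescribe $R=1$ and $(\rho,u)=(\rho_0,u_0)$. The value $\rho_0(1)$ may be positive or zero. In particular, the physical vacuum $\rho_0^{\gamma-1}\sim 1-r$ is allowed. Thus the momentum equation may degenerate at the surface, its coefficients are singular at the centre, and there is no equilibrium to perturb.

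In one dimension, global solutions with a vacuum boundary were studied by Luo, Xin, Yang \cite{LXY} and Zeng \cite{Zeng}. For self-gravitating spherical flows, Jang \cite{Jang} proved local well-posedness, and Luo, Xin, Zeng \cite{LXZ} proved the stability of the Lane-Emden stars. Kong, Li, Liang \cite{KLL} constructed global spherically symmetric weak solutions of the stress-free problem and estimated their rate of expansion. A local theory without symmetry is due to Gui, Wang, Wang \cite{GWW}. The recent global results of Chen, Zhang, Zhu \cite{CZZ} and Hu, Xin, Yuan \cite{HXY} concern viscosities that vanish with the density, and so do not cover \eqref{Euler}.

For \eqref{Euler}, \eqref{EulerBC}, Liu \cite{Liu} showed that data of small energy generate a global solution which is regular up to the centre and the surface. We know of no other proof of this theorem. The argument in \cite{Liu} closes a bootstrap in two parameters by a chain of weighted, unweighted, boundary and point-wise estimates. Further chains of estimates give the higher derivatives. Existence then comes from a local theory, which is sketched, from continuation, and from an approximation of the data.

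Our strategy is to take the integrated inertial force, denoted by $h$ below, as the unknown. There are three observations.
\begin{enumerate}
\item For a given $h$, the Jacobian of the flow solves an ordinary differential equation in $C[0,1]$. If $|h|\le(1+t)^{-3/2}$, the solution is global, and the pressure and the velocity gradient are $O((1+t)^{-1})$. No smallness is used here.
\item Along this motion the acceleration solves a linear parabolic equation, whose source is quadratic in those decaying quantities. When $\int_0^1\rho_0\,dx$ is small, one energy inequality shows that the resulting inertial force again satisfies $|h|\le(1+t)^{-3/2}$. The map so defined is of Volterra type, and therefore has a fixed point on every time interval.
\item The flow is recovered from the effective viscous flux by explicit formulas which preserve Sobolev spaces. Spatial regularity, including that at the centre, needs no energy estimate.
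\end{enumerate}

Several ingredients are borrowed. Integrating from the surface and from the centre to bound the velocity gradient is the idea of \cite{Liu}. So is the use of the acceleration, without the geometric weight, as a multiplier. That multiplier and the logarithm of the Jacobian as an unknown go back to \cite{LXZ}. The effective viscous flux is a classical tool, see Hoff \cite{Hoff}. Formula \eqref{KS} is of the type introduced by Kazhikhov and Shelukhin \cite{KS}; for related one-dimensional arguments in flow-map coordinates see \cite{Zeng,Li}. Contraction arguments in Lagrangian coordinates appear, for instance, in Danchin \cite{Danchin}. Our contribution is the splitting described above, and the decay estimate which closes it globally. Apart from elementary facts, the only result we quote is J.-L. Lions' theorem on abstract linear parabolic equations.

Section \ref{sec:main} states the theorem. Sections \ref{sec:pointwise} and \ref{sec:energy} treat the first two observations. Sections \ref{sec:reg} and \ref{sec:high} show that a fixed point is a solution with the required regularity. Section \ref{sec:global} produces the fixed point and completes the proof.

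\subsection{Lagrangian Reformulation and Main Results}\label{sec:main}

Let $r(x,t)$ be the position of the particle starting at $x\in[0,1]$, and let $v=r_t$. Put $\nu=2\mu+\lambda$, $R(t)=r(1,t)$, and
\begin{equation}\label{notation}
\begin{gathered}
\sigma=\frac rx,\qquad J=\frac{r^2r_x}{x^2},\qquad P=\Bigl(\frac{\rho_0}{J}\Bigr)^\gamma,\\
D=\frac{J_t}{J}=\frac{v_x}{r_x}+2\frac vr,\qquad F=\nu D-P .
\end{gathered}
\end{equation}
The density is $\rho_0/J$, and $F$ is the effective viscous flux. The problem becomes
\begin{equation}\label{NS}
\begin{cases}
\sigma^{-2}\rho_0v_t=F_x, & 0<x<1,\\
F=4\mu\, v/r, & x=1,\\
r=v=0, & x=0,\\
r=x,\quad v=u_0, & t=0.
\end{cases}
\end{equation}
Function spaces in $x$ are taken over $(0,1)$. As in \cite{Liu}, we assume
\begin{equation}\label{data}
0<\rho_0\le\bar\rho\ \text{ on }[0,1),\qquad (\rho_0^\gamma)_x\in L^2,\qquad \Bigl|\frac{u_0}{x}\Bigr|,\ |u_{0,x}|\le M .
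\end{equation}
Write $\dv\phi=\phi_x+2\phi/x$. The initial values of $F,v_t,F_t,v_{tt}$ dictated by \eqref{NS} are, in this order,
\begin{equation}\label{u1u2}
\begin{aligned}
F_0&=\nu\dv u_0-\rho_0^\gamma, & u_1&=\frac{F_{0,x}}{\rho_0},\\
F_1&=\nu\dv u_1-\nu\Bigl(u_{0,x}^2+\frac{2u_0^2}{x^2}\Bigr)+\gamma\rho_0^\gamma\dv u_0,\quad & u_2&=\frac{F_{1,x}}{\rho_0}+\frac{2u_0u_1}{x}.
\end{aligned}
\end{equation}
The initial energies are
\begin{gather*}
\E_0=\frac12\int_0^1x^2\rho_0u_0^2\,dx+\frac1{\gamma-1}\int_0^1x^2\rho_0^\gamma\,dx,\\
\E_1=\frac12\int_0^1x^2\rho_0u_1^2\,dx,\qquad \E_2=\frac12\int_0^1\rho_0u_1^2\,dx,\\
\E_3=\frac12\int_0^1x^2\rho_0u_2^2\,dx,\qquad \E_4=\frac12\int_0^1\rho_0u_2^2\,dx .
\end{gather*}
The derivatives in \eqref{u1u2} are weak derivatives. Hence $F_0\in H^1$ if $\E_2<\infty$, and $F_1\in H^1$ if also $\E_4<\infty$. At $t=0$, the stress condition and its time derivative read
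\begin{align}
F_0(1)&=4\mu\,u_0(1),\label{C1}\\
F_1(1)&=4\mu\,\bigl(u_1(1)-u_0(1)^2\bigr).\label{C2}
\end{align}
A \emph{strong solution} on $[0,T]$ is a pair $(r,v)$ with $v=r_t$, $\inf r_x>0$ and the regularity \eqref{R1} below, which satisfies \eqref{NS} almost everywhere and in the sense of traces.

\begin{thm}[Global existence]\label{main}
Assume \eqref{data} and \eqref{C1}. There is $\bar\epsilon>0$, depending only on $\bar\rho,\mu,\lambda,\gamma$, such that the following holds whenever
\begin{equation}\label{small}
\E_0,\ \E_1,\ \E_2<\bar\epsilon .
\end{equation}

{\rm (i)} Problem \eqref{NS} has a unique global strong solution. For some constants $\bar\alpha>0$ and $\bar\beta>M$,
\begin{equation}\label{bounds}
0<\frac{x^2}{r^2r_x}<\bar\alpha^3,\qquad \Bigl|\frac vr\Bigr|,\ \Bigl|\frac{v_x}{r_x}\Bigr|<\bar\beta\qquad\text{for all } t\ge0,
\end{equation}
and for every $T<\infty$,
\begin{equation}\label{R1}
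\begin{cases}
x\sqrt{\rho_0}\,v,\ x\sqrt{\rho_0}\,v_t,\ \sqrt{\rho_0}\,v_t\in L^\infty(0,T;L^2),\\
v,\ v_x,\ v_{xx},\ r,\ r_x,\ r_{xx},\ v/x,\ (v/x)_x,\ (r/x)_x\in L^\infty(0,T;L^2),\\
xv_x,\ xv_{xt},\ v,\ v_t,\ v_t/x,\ v_{xt}\in L^2(0,T;L^2).
\end{cases}
\end{equation}

{\rm (ii)} Suppose also that
\begin{equation}\label{data2}
\E_3,\ \E_4<\infty,\qquad (\rho_0)_x,\ (\rho_0^\gamma)_{xx}\in L^2 .
\end{equation}
Then the solution is classical for $t>0$, and for all $0<\tau<T<\infty$,
\begin{equation}\label{R2}
\begin{cases}
x\sqrt{\rho_0}\,v_{tt},\ \sqrt{\rho_0}\,v_{tt},\ v_{xxt},\ (v_t/x)_x\in L^\infty(\tau,T;L^2),\\
r_{xxx},\ (r/x)_{xx},\ v_{xxx},\ (v/x)_{xx}\in L^\infty(\tau,T;L^2),\\
xv_{xtt},\ v_{tt},\ v_{xtt},\ v_{tt}/x\in L^2(\tau,T;L^2).
\end{cases}
\end{equation}
Moreover, \eqref{R2} holds with $\tau=0$ if and only if \eqref{C2} holds.
\end{thm}

This is Theorem 1.1 of \cite{Liu}, with uniqueness added and with $\bar\epsilon$ independent of $M$. Two points in the statement printed there need correction.

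First, the formula for $u_2$ in \cite[Section 1.2]{Liu} omits the $x$-derivative on $u_{0,x}^2+2u_0^2/x^2$. We use the correct formula, which appears in \cite[Section 3.1]{Liu}.

Second, \cite{Liu} asserts \eqref{R2} with $\tau=0$ without listing \eqref{C2}. In that literal form the assertion is false, because \eqref{C2} is necessary and does not follow from the other hypotheses. For example, take $\rho_0\equiv\varepsilon$ and $u_0=cx$, with $c=\varepsilon^\gamma/(2\mu+3\lambda)$. Then $u_1=u_2=0$, and \eqref{data}, \eqref{C1}, \eqref{small}, \eqref{data2} hold with $\bar\rho=M=1$ when $\varepsilon$ is small. But the two sides of \eqref{C2} differ by $(3\gamma-1)(2\mu+3\lambda)c^2\neq0$. Part (ii) gives the conclusion of \cite{Liu} for exactly those data for which it is true, and gives it away from $t=0$ for all the others.

The proof uses \eqref{small} only through the weaker condition
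\begin{equation}\label{small2}
m(1+\E_2)\le\epsilon_0,\qquad m:=\int_0^1\rho_0\,dx,
\end{equation}
where $\epsilon_0=\epsilon_0(\bar\rho,\mu,\lambda,\gamma)$. It also shows that the solution obeys the decay estimates \eqref{decay}.

\section{A Priori Estimates}

From now on we assume \eqref{data}, \eqref{C1} and $\E_2<\infty$. Fix $T>0$ and let
\[
\K_T=\bigl\{h\in C([0,1]\times[0,T]):\ |h(x,t)|\le(1+t)^{-3/2}\bigr\}.
\]
Constants $C$ depend only on $\bar\rho,\mu,\lambda,\gamma$. Constants $C_T$ may also depend on $T$ and the data. Neither depends on $h\in\K_T$. We write $\|\cdot\|_\infty$ for the supremum in $x$, and $\int$ for $\int_0^1\cdot\,dx$.

The first two lines of \eqref{NS} are equivalent to
\begin{equation}\label{flux}
F=4\mu\frac{R'}{R}-h
\end{equation}
together with $h=\int_x^1\sigma^{-2}\rho_0v_t\,dy$. We begin by solving \eqref{flux} for an arbitrary $h\in\K_T$.

\subsection{Point-wise Estimates}\label{sec:pointwise}

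A radial motion is determined by its Jacobian. Define the averaging operator
\[
\M q(x)=\frac{3}{x^3}\int_0^xy^2q(y)\,dy=3\int_0^1s^2q(sx)\,ds .
\]
If $J\in C^1([0,T];C[0,1])$ is positive, the solution of $r^2r_x=x^2J$ with $r(0,t)=0$ is $r=x\sigma$, where
\begin{equation}\label{kin}
\sigma=(\M J)^{1/3},\qquad r_x=\frac J{\sigma^2},\qquad \frac vr=\frac{\sigma_t}{\sigma}=\frac{\M(JD)}{3\M J},\qquad \frac{v_x}{r_x}=D-2\frac vr .
\end{equation}
Thus $\sigma,r_x\in C^1([0,T];C[0,1])$, and $|v/r|,\ |v_x/r_x|\le2\|D\|_\infty$. Let $\av(q)=R^{-3}\M(Jq)(1)$ denote the mean of $q$ over the gas. Then $3R'/R=\av(D)$.

\begin{lm}[The motion driven by $h$]\label{lm:ode}
For $h\in\K_T$ there is a unique positive $J\in C^1([0,T];C[0,1])$ with $J(\cdot,0)=1$ whose motion satisfies \eqref{flux}. It obeys
\begin{equation}\label{decay}
\frac1J+\frac1\sigma\le C,\qquad P+\Bigl|\frac vr\Bigr|+\Bigl|\frac{v_x}{r_x}\Bigr|\le\frac C{1+t},\qquad R^3\le C(1+t),
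\end{equation}
and $|\log J|\le C_T$. If $J_1,J_2$ correspond to $h_1,h_2\in\K_T$, then
\begin{equation}\label{lipJ}
\|(J_1-J_2)(t)\|_\infty^2+\int_0^t\|(J_1-J_2)_t\|_\infty^2\,ds\le C_T\int_0^t\|h_1-h_2\|_\infty^2\,ds .
\end{equation}
\end{lm}

\begin{pf}
Equation \eqref{flux} says that $\nu D=P-h+\frac{4\mu}3\av(D)$. Taking the mean and solving for $\av(D)$, we find that it is equivalent to
\begin{equation}\label{ode}
\nu(\log J)_t=P-h+k\av(P-h),\qquad k=\frac{4\mu}{2\mu+3\lambda}\in(0,2).
\end{equation}
The right side is a Lipschitz function of $(\log J,h)$ on bounded subsets of $C[0,1]^2$. So there is a unique local solution, and it continues as long as $\log J$ stays bounded.

The identity $\nu J_t/J=P+F$ can be written $\nu(J^\gamma)_t=\gamma\rho_0^\gamma+\gamma FJ^\gamma$. Hence
\begin{equation}\label{KS}
J^\gamma=e^{\Theta}\Bigl(1+\frac\gamma\nu\rho_0^\gamma\int_0^te^{-\Theta}\,ds\Bigr),\qquad \Theta=\frac\gamma\nu\int_0^tF\,ds .
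\end{equation}
Since $P\ge0$, we have $F=-h+k\av(P-h)\ge-3(1+t)^{-3/2}$. Therefore $\Theta(x,t)-\Theta(x,s)\ge-6\gamma/\nu$ for $0\le s\le t$, and
\[
J^\gamma\ge e^{-6\gamma/\nu}\Bigl(1+\frac\gamma\nu\rho_0^\gamma\,t\Bigr).
\]
This gives $1/J\le C$ and $P\le C/(1+t)$. Then \eqref{ode} gives $|D|\le C/(1+t)$. So $|\log J|\le C_T$, the solution exists on $[0,T]$, and \eqref{kin} yields the first two bounds in \eqref{decay}. For the third, note that $JP=\rho_0^\gamma J^{1-\gamma}\le C$. Thus
\[
(R^3)'=R^3\av(D)=\frac{1+k}{\nu}R^3\av(P-h)\le C+C(1+t)^{-3/2}R^3,
\]
and Gr\"onwall's inequality applies. Finally, \eqref{lipJ} follows by subtracting two copies of \eqref{ode} and using the Lipschitz bound and Gr\"onwall's inequality.
\end{pf}

\subsection{The Energy Estimate}\label{sec:energy}

Let
\[
H=L^2(\rho_0\,dx),\qquad V=\{\phi\in H^1:\phi(0)=0\},\qquad \|\phi\|_V=\|\phi_x\|_{L^2}.
\]
For $\phi\in V$ we have $\|\phi\|_\infty\le\|\phi\|_V$ and Hardy's inequality $\|\phi/x\|_{L^2}\le2\|\phi\|_V$. Since $0<\rho_0\le\bar\rho$ on $[0,1)$, the space $V$ is continuously and densely embedded in $H$, whatever the behaviour of $\rho_0$ at $x=1$. A function $g\in L^2$ is identified with the functional $\phi\mapsto\int g\phi$, so that $z\mapsto\rho_0z$ is the natural embedding of $H$ in $V'$. A prime on a function of time denotes its derivative. Put
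\[
W=\{z\in L^2(0,T;V):\ (\rho_0z)'\in L^2(0,T;V')\}.
\]
We recall the standard linear theory in the form we need.

\begin{lm}[Linear theory]\label{lm:linear}
Let $B\in C([0,T];\mathcal L(V,V'))$ satisfy $\langle B\phi,\phi\rangle\ge\kappa^{-1}\|\phi\|_V^2-\kappa\|\phi\|_H^2$ for some $\kappa>0$. Let $\ell\in L^2(0,T;V')$ and $z_0\in H$.

{\rm (a)} Every $z\in W$ lies in $C([0,T];H)$ and satisfies $\frac d{dt}\|z\|_H^2=2\langle(\rho_0z)',z\rangle$. There is a unique $z\in W$ with $(\rho_0z)'+Bz=\ell$ and $z(0)=z_0$, and
\begin{equation}\label{lin}
\|z(t)\|_H^2+\int_0^t\|z\|_V^2\,ds\le C(\kappa,T)\Bigl(\|z_0\|_H^2+\int_0^t\|\ell\|_{V'}^2\,ds\Bigr).
\end{equation}

{\rm (b)} If $B$ is Lipschitz in $t$ and $\ell\in H^1(0,T;V')$, then $z_t\in L^\infty(\tau,T;H)\cap L^2(\tau,T;V)$ for $0<\tau<T$. This also holds for $\tau=0$ if $z_0\in V$ and $\ell(0)-B(0)z_0=\rho_0z_1$ with $z_1\in H$.
\end{lm}

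\begin{pf}
Part (a) is Lions' theorem. See \cite[Chapter 3]{LM} or \cite[Theorem 10.9]{Brezis}, and \cite[Chapter III, Lemma 1.2]{Temam} for the identity. Testing with $z$ gives \eqref{lin}.

For (b), consider first the case $\tau=0$. Extend $z,B,\ell$ to $t<0$ by their values at $0$, and put $\Delta z(t)=(z(t)-z(t-\eta))/\eta$ for $\eta>0$. Then $d=\Delta z\in W$, $d(0)=0$, and
\[
(\rho_0d)'+Bd=\ell_\eta+\theta_\eta\rho_0z_1,\qquad \ell_\eta=\Delta\ell-(\Delta B)z(\cdot-\eta),\quad \theta_\eta=\eta^{-1}1_{(0,\eta)} .
\]
Testing with $d$ gives
\[
\frac d{dt}\|d\|_H^2+\kappa^{-1}\|d\|_V^2\le(2\kappa+\theta_\eta)\|d\|_H^2+\kappa\|\ell_\eta\|_{V'}^2+\theta_\eta\|z_1\|_H^2 .
\]
As $\eta\to0$, $\ell_\eta$ stays bounded in $L^2(0,T;V')$, and $\theta_\eta$ has integral one. So $d$ stays bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, which proves the claim.

For $\tau>0$, apply this case to $tz$. Its initial value is $0$, and its source $t\ell+\rho_0z\in H^1(0,T;V')$ equals $\rho_0z_0$ at $t=0$.
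\end{pf}

Now let $h\in\K_T$, and let $(r,v)$ be the motion driven by $h$. Define $A(t):V\to V'$ and $p(t)\in V'$ by
\[
\langle A\psi,\phi\rangle=\nu\int\Bigl(\frac{\psi_x}{r_x}+2\frac\psi r\Bigr)\phi_x-4\mu\frac{\psi(1)\phi(1)}R,\qquad \langle p,\phi\rangle=\int P\phi_x .
\]
Since $\phi(1)=\int\phi_x$, equation \eqref{flux} gives
\begin{equation}\label{weak}
\langle p-Av,\phi\rangle=\int h\phi_x\qquad(\phi\in V).
\end{equation}
Likewise \eqref{C1} gives $\langle p(0)-A(0)u_0,\phi\rangle=\int(F_0(1)-F_0)\phi_x=\int F_{0,x}\phi$, that is,
\begin{equation}\label{weak0}
p(0)-A(0)u_0=\rho_0u_1 .
\end{equation}

The operator $A$ is coercive. Indeed, put $N(\phi)^2=\int\phi_x^2/r_x$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{trace}
\phi(x)^2\le r(x,t)\int_0^x\frac{\phi_x^2}{r_x}\,dy\le r(x,t)\,N(\phi)^2 .
\end{equation}
In particular $\phi^2/r\to0$ as $x\to0$, so $\int2\phi\phi_x/r=\phi(1)^2/R+\int r_x\phi^2/r^2$. Using $\nu-4\mu\ge-2\mu$ and \eqref{trace} at $x=1$, we get
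\begin{equation}\label{coercive}
\langle A\phi,\phi\rangle\ge\nu N(\phi)^2-2\mu\frac{\phi(1)^2}{R}\ge\lambda N(\phi)^2 .
\end{equation}

Hardy's inequality shows that $A$ is a bounded linear function of its coefficients $(1/r_x,1/\sigma)\in C[0,1]^2$. It also gives
\[
\|q\phi\|_V\le\bigl(\|q\|_\infty+2\|xq_x\|_\infty\bigr)\|\phi\|_V .
\]
Since $x\sigma_x=r_x-\sigma$, multiplication by $\sigma^{\pm1}$ is bounded on $V$, and by duality on $V'$. In view of \eqref{kin} and $|\log J|\le C_T$, the same bounds show that
\begin{equation}\label{ops}
\begin{gathered}
\text{the operators $A$ and $\sigma^{\pm1}$ are $C^1$ in $t$, have norm at most $C_T$,}\\
\text{and are $C_T$-Lipschitz functions of $J(\cdot,t)\in C[0,1]$.}
\end{gathered}
\end{equation}

The velocity $v$ need not be differentiable in time. We therefore define the acceleration through the equation that $v_t$ would satisfy for a true solution. Set $f=p'-A'v$. Since $P_t=-\gamma PD$,
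\begin{equation}\label{Q}
\langle f,\phi\rangle=\int Q\phi_x,\qquad Q=\nu\Bigl(\frac{v_x^2}{r_x^2}+2\frac{v^2}{r^2}\Bigr)-\gamma PD-4\mu\Bigl(\frac{R'}R\Bigr)^2 .
\end{equation}
We look for $w\in L^2(0,T;V)$ such that
\begin{equation}\label{acc}
g'+Aw=f,\qquad g(0)=\rho_0u_1,\qquad\text{where } g=\sigma^{-2}\rho_0w .
\end{equation}
Put $w=\sigma z$ and $b=v/r=\sigma_t/\sigma$. Then $\sigma g'=(\rho_0z)'-b\rho_0z$, so \eqref{acc} is equivalent to
\begin{equation}\label{zeq}
(\rho_0z)'+Bz=\sigma f,\qquad z(0)=u_1,\qquad B=\sigma A\sigma-b\rho_0 .
\end{equation}
By \eqref{decay}, \eqref{coercive} and \eqref{ops}, Lemma \ref{lm:linear}(a) applies with $\kappa=C_T$. There is thus a unique solution $z\in W$, and
\begin{equation}\label{zbound}
\sup_{t\le T}\|z\|_H^2+\int_0^T\|z\|_V^2\,dt\le C_T .
\end{equation}
Since $g=\rho_0z/\sigma\in C([0,T];L^2)$, the formula
\[
\Phi h(x,t)=\int_x^1g(y,t)\,dy
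\]
defines a continuous function. The next lemma is the only place where smallness enters.

\begin{lm}[Energy estimate]\label{lm:energy}
There is $\epsilon_0=\epsilon_0(\bar\rho,\mu,\lambda,\gamma)>0$ such that \eqref{small2} implies $\Phi(\K_T)\subset\K_T$ for every $T$.
\end{lm}

\begin{pf}
Let $Y=\|z\|_H^2$ and $N=N(w)$. Test \eqref{zeq} with $z$. By \eqref{coercive} and $\int|w_x|\le R^{1/2}N$,
\[
\frac12Y'+\lambda N^2\le\|b\|_\infty Y+\|Q\|_\infty R^{1/2}N .
\]
By \eqref{decay}, we have $\|b\|_\infty\le C$, $\|Q\|_\infty\le C(1+t)^{-2}$ and $R\le C(1+t)$. Hence
\[
Y'+\lambda N^2\le CY+C(1+t)^{-3}.
\]
On the other hand, \eqref{trace} gives
\[
Y=\int\frac{\rho_0w^2}{\sigma^2}\le N^2\int\frac{x\rho_0}{\sigma}\le CmN^2 .
\]
So if $\epsilon_0$ is small, $Y'+4Y\le C(1+t)^{-3}$. Then $Z=(1+t)^3Y$ satisfies $Z'+Z\le C$ and $Z(0)=2\E_2$, whence $Z\le C(1+\E_2)$. Consequently
\[
|\Phi h|^2\le Y\int\frac{\rho_0}{\sigma^2}\le Cm(1+\E_2)(1+t)^{-3}\le(1+t)^{-3},
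\]
after decreasing $\epsilon_0$ once more.
\end{pf}

\subsection{Regularity}\label{sec:reg}

All spatial derivatives, in both parts of the theorem, come from the following lemma.

\begin{lm}\label{lm:transfer}
Consider the motion driven by $h\in\K_T$. Let $j\in\{1,2\}$, $n\in\{0,1\}$ and $0\le\tau<T$. If $\rho_0^\gamma\in H^j$ and $F\in L^1(0,T;H^j)\cap W^{n,\infty}(\tau,T;H^j)$, then
\[
r/x,\ r_x\in C([0,T];H^j)\cap W^{n+1,\infty}(\tau,T;H^j).
\]
\end{lm}

\begin{pf}
The space $H^j$ is a Banach algebra. The exponential is a smooth map on it, and so are real powers on its open subset of functions positive on $[0,1]$. The operator $\M$ is bounded on $H^j$, since Minkowski's inequality gives
\[
\|\partial_x^i\M q\|_{L^2}\le3\int_0^1s^{2+i-1/2}\,ds\;\|\partial_x^iq\|_{L^2}.
\]
The function $\Theta$ belongs to the stated class by hypothesis. By \eqref{KS}, \eqref{kin} and the chain rule, so do $J$, $\sigma=(\M J)^{1/3}$ and $r_x=J/\sigma^2$.
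\end{pf}

\begin{lm}\label{lm:strong}
If $h\in\K_T$ and $\Phi h=h$, the motion driven by $h$ is a strong solution of \eqref{NS} on $[0,T]$, and $v_t=w$.
\end{lm}

\begin{pf}
Since $h=\int_x^1g\,dy$, identity \eqref{weak} reads $Av=p-g$. By \eqref{coercive} and the Lax-Milgram lemma, $A(t)$ is invertible, and by \eqref{ops} the inverse is $C^1$ in $t$. As $p,g\in H^1(0,T;V')$, it follows that $v\in H^1(0,T;V)$. Differentiating and using \eqref{acc}, we find
\[
Av_t=p'-A'v-g'=f-g'=Aw .
\]
Thus $v_t=w$. At $t=0$, \eqref{weak0} gives $A(0)v(0)=p(0)-\rho_0u_1=A(0)u_0$, so $v(0)=u_0$. Now \eqref{flux} holds with $h=\int_x^1\sigma^{-2}\rho_0v_t\,dy$, and \eqref{NS} follows.

We have $v_t=\sigma z\in L^\infty(0,T;H)\cap L^2(0,T;V)$. Also $F$ is bounded and $F_x=g\in L^\infty(0,T;L^2)$. Lemma \ref{lm:transfer} with $j=1$ and $n=\tau=0$ then gives
\begin{equation}\label{H1}
r/x,\ r_x\in W^{1,\infty}(0,T;H^1).
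\end{equation}
Together with Hardy's inequality, these facts contain \eqref{R1}.
\end{pf}

\subsection{Higher Regularity}\label{sec:high}

We shall use the embedding
\begin{equation}\label{embed}
L^\infty(\tau,T;H^1)\cap H^1(\tau,T;L^2)\subset C([0,1]\times[\tau,T]),
\end{equation}
which follows from $\|\phi\|_\infty^2\le C\|\phi\|_{L^2}\|\phi\|_{H^1}$.

\begin{lm}\label{lm:high}
Under \eqref{data2}, the solution in Lemma \ref{lm:strong} satisfies the conclusions of Theorem \ref{main}{\rm (ii)} on $[0,T]$.
\end{lm}

\begin{pf}
\emph{Step 1: the coefficients.} We check that Lemma \ref{lm:linear}(b) applies to \eqref{zeq}. The function $Q$ is a polynomial in $v_x/r_x$, $v/r$, $P$ and $R'/R$. These are bounded, and they lie in $H^1(0,T;L^2)$ because $v\in H^1(0,T;V)$. Hence $\sigma f\in H^1(0,T;V')$.

The operator $\sigma A\sigma$ is $C^1$ in $t$ by \eqref{ops}. Moreover $b_t=z/x-b^2$, and for $\psi,\phi\in V$,
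\[
\Bigl|\int\rho_0\frac zx\psi\phi\Bigr|\le\bar\rho^{1/2}\|z\|_H\Bigl\|\frac\psi x\Bigr\|_{L^2}\|\phi\|_\infty\le C_T\|\psi\|_V\|\phi\|_V .
\]
So $B$ is Lipschitz in $t$. We conclude that, for every $\tau\in(0,T)$,
\begin{equation}\label{zt}
z_t\in L^\infty(\tau,T;H)\cap L^2(\tau,T;V).
\end{equation}

\emph{Step 2: the initial time.} Since $F_1\in H^1$, \eqref{u1u2} shows that $q=\dv u_1$ is bounded. Hence $u_1=\frac x3\M q+cx^{-2}$ for some constant $c$. Here $c=0$, because $u_1\in H$ and $\rho_0$ is continuous and positive at $0$. So $u_1/x$ and $u_{1,x}=q-2u_1/x$ are bounded. In particular $u_1\in V$, and \eqref{C2} makes sense. By \eqref{Q} and \eqref{u1u2},
\[
\langle f(0)-A(0)u_1,\phi\rangle=\int\Bigl(4\mu\bigl(u_1(1)-u_0(1)^2\bigr)-F_1\Bigr)\phi_x .
\]
If \eqref{C2} holds, the right side equals $\int F_{1,x}\phi$. Then
\[
f(0)-B(0)u_1=\rho_0\Bigl(u_2-\frac{u_0u_1}{x}\Bigr),\qquad u_2-\frac{u_0u_1}x\in H,
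\]
and Lemma \ref{lm:linear}(b) gives \eqref{zt} with $\tau=0$.

\emph{Step 3: \eqref{zt} implies \eqref{R2}, with the same $\tau\ge0$.} By \eqref{zt}, we have $z\in C([\tau,T];V)$. Hence
\[
v_{tt}=\sigma z_t+\sigma_tz\in L^\infty(\tau,T;H)\cap L^2(\tau,T;V).
\]
With Hardy's inequality, this covers every entry of \eqref{R2} that contains $v_{tt}$ or $v_{xtt}$.

Next, $F_x=\rho_0z/\sigma$, where $\rho_0\in H^1$ and $\sigma$ satisfies \eqref{H1}. The boundary value $F(1,t)$ has derivative $4\mu(z-b^2)(1,t)$, which is bounded on $(\tau,T)$. Therefore
\[
F\in L^2(0,T;H^2)\cap L^\infty(\tau,T;H^2)\cap W^{1,\infty}(\tau,T;H^1).
\]
Lemma \ref{lm:transfer} with $(j,n)=(2,0)$ and $(j,n)=(1,1)$ gives
\[
r/x,\ r_x\in W^{1,\infty}(\tau,T;H^2)\cap W^{2,\infty}(\tau,T;H^1),
\]
which is the rest of \eqref{R2}. By \eqref{embed}, the functions $v_t$, $v_{xx}$, $(v/x)_x$, $r_{xx}$ and $(r/x)_x$ are continuous on $[0,1]\times[\tau,T]$. So the solution is classical there.

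\emph{Step 4: necessity of \eqref{C2}.} Suppose that \eqref{R2} holds with $\tau=0$. By \eqref{embed}, $v_{xt}$ and $v_t/x$ are continuous on $[0,1]\times[0,T]$, and hence so is $F_t$. Since $v_t(\cdot,0)=u_1$, we have $F_t(\cdot,0)=F_1$. Differentiating the boundary condition $F=4\mu v/r$ at $t=0$ gives \eqref{C2}.
\end{pf}

\section{Global Existence}\label{sec:global}

\subsection{The Difference Estimate}

\begin{lm}\label{lm:volterra}
For $h_1,h_2\in\K_T$ and $0\le t\le T$,
\begin{equation}\label{volterra}
\|(\Phi h_1-\Phi h_2)(t)\|_\infty^2\le C_T\,I(t),\qquad I(t):=\int_0^t\|h_1-h_2\|_\infty^2\,ds .
\end{equation}
\end{lm}

\begin{pf}
Attach the index $i$ to the objects built from $h_i$, and let $\delta$ denote the first minus the second. Then $\delta z(0)=0$ and
\[
(\rho_0\delta z)'+B_1\delta z=\ell:=\delta(\sigma f)+(\delta b)\rho_0z_2-\delta(\sigma A\sigma)z_2 .
\]
By \eqref{kin}, \eqref{decay}, \eqref{ops}, \eqref{Q} and the bound on $\|z_2\|_H$ in \eqref{zbound},
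\[
\|\ell\|_{V'}\le C_T\bigl(\|\delta J\|_\infty+\|\delta J_t\|_\infty+\|\delta J\|_\infty\|z_2\|_V\bigr).
\]
By \eqref{lipJ}, both $\sup_{s\le t}\|\delta J(s)\|_\infty^2$ and $\int_0^t\|\delta J_t\|_\infty^2\,ds$ are at most $C_TI(t)$. With \eqref{zbound}, this gives $\int_0^t\|\ell\|_{V'}^2\,ds\le C_TI(t)$. Hence $\|\delta z(t)\|_H^2\le C_TI(t)$ by \eqref{lin}. Finally,
\[
\|\delta(\Phi h)\|_\infty\le\int\rho_0\,|\delta(z/\sigma)|\le C_T\bigl(\|\delta z\|_H+\|\delta J\|_\infty\bigr),
\]
and \eqref{volterra} follows.
\end{pf}

\subsection{Proof of the Main Theorem}

\paragraph{Existence and regularity.}
For $0<s<1$, splitting the integral at $s$ and using H\"older's inequality gives
\[
m\le s\bar\rho+\bigl(s^{-2}(\gamma-1)\E_0\bigr)^{1/\gamma}.
\]
Choose $s$ so that the first term is at most $\epsilon_0/4$. Then choose $\bar\epsilon\le1$ so that the second is at most $\epsilon_0/4$ when $\E_0<\bar\epsilon$. With this choice, \eqref{small} implies \eqref{small2}.

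Let $T>0$ be arbitrary. The set $\K_T$ is complete in the supremum norm, and $\Phi$ maps it into itself by Lemma \ref{lm:energy}. Iterating \eqref{volterra} gives
\[
\sup|\Phi^nh_1-\Phi^nh_2|^2\le\frac{(C_TT)^n}{n!}\sup|h_1-h_2|^2 .
\]
So some power of $\Phi$ is a contraction, and $\Phi$ has exactly one fixed point in $\K_T$. The restriction of a fixed point to a shorter time interval is again a fixed point. Hence the fixed points for different $T$ agree, and they define one motion for all $t\ge0$.

By Lemma \ref{lm:strong}, this motion is a global strong solution satisfying \eqref{R1}. The constant $C$ in \eqref{decay} does not depend on $T$, so \eqref{bounds} holds with $\bar\alpha^3=C+1$ and $\bar\beta=C+M+1$. Part (ii) is Lemma \ref{lm:high}.

\paragraph{Uniqueness.}
The construction of $\Phi$ and Lemma \ref{lm:volterra} use no smallness. They remain valid on the larger set $L\K_T$ for any $L\ge1$, with constants depending also on $L$. Thus $\Phi$ is defined on all of $C([0,1]\times[0,T])$. By \eqref{volterra} and Gr\"onwall's inequality, it has at most one fixed point there.

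Let $(r,v)$ be any strong solution on $[0,T]$. By \eqref{R1} and \eqref{embed}, $v_x$ and $v/x$ are continuous. So $J\in C^1([0,T];C[0,1])$, the function $h=4\mu R'/R-F$ is continuous, and $(r,v)$ is the motion driven by $h$. By \eqref{NS}, we have $h=\int_x^1g\,dy$ with $g=\sigma^{-2}\rho_0v_t$, and then $g=p-Av$ by \eqref{weak}. Since $v\in H^1(0,T;V)$, we may differentiate this identity in time. With \eqref{weak0}, the result says that $w=v_t$ solves \eqref{acc}. Hence $\Phi h=h$, and $(r,v)$ is the solution constructed above. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Brezis} H. Brezis, Functional Analysis, Sobolev Spaces and Partial Differential Equations, Springer, 2011.

\bibitem{CZZ} G.-Q. G. Chen, J. Zhang, S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier-Stokes equations with large data of spherical symmetry, arXiv:2601.06620, 2026.

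\bibitem{Danchin} R. Danchin, A Lagrangian approach for the compressible Navier-Stokes equations, arXiv:1201.6203, 2012.

\bibitem{GWW} G. Gui, C. Wang, Y. Wang, Local well-posedness of the vacuum free boundary of 3-D compressible Navier-Stokes equations, arXiv:1905.09456, 2019.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120(1995) 215-254.

\bibitem{HXY} S. Hu, Z. Xin, Y. Yuan, Expanding solutions to the compressible Navier-Stokes equations with degenerate viscosities in spherical symmetry: global existence and inviscid limit, arXiv:2608.25394, 2026.

\bibitem{Jang} J. Jang, Local well-posedness of dynamics of viscous gaseous stars, Arch. Rational Mech. Anal. 195(2010) 797-863.

\bibitem{KS} A.V. Kazhikhov, V.V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41(1977) 273-282.

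\bibitem{KLL} H. Kong, H.-L. Li, C. Liang, Global solutions to 3D isentropic compressible Navier-Stokes equations with free boundary, Bull. Inst. Math. Acad. Sinica (N.S.) 10(2015) 575-613.

\bibitem{Li} J. Li, Global well-posedness of the 1D compressible Navier-Stokes equations with constant heat conductivity and nonnegative density, arXiv:1801.09395, 2018.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, 1972.

\bibitem{Liu} X. Liu, Global solutions to compressible Navier-Stokes equations with spherically symmetric motion and free boundary, arXiv:1612.07937, 2016. All references to this work are to the arXiv text.

\bibitem{LXY} T. Luo, Z. Xin, T. Yang, Interface behavior of compressible Navier-Stokes equations with vacuum, SIAM J. Math. Anal. 31(2000) 1175-1191.

\bibitem{LXZ} T. Luo, Z. Xin, H. Zeng, On nonlinear asymptotic stability of the Lane-Emden solutions for the viscous gaseous star problem, Adv. Math. 291(2016) 90-182.

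\bibitem{Temam} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, North-Holland, 1977.

\bibitem{Zeng} H. Zeng, Global-in-time smoothness of solutions to the vacuum free boundary problem for compressible isentropic Navier-Stokes equations, Nonlinearity 28(2015) 331-345.

\end{thebibliography}

\end{document}
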